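# Hamiltonian Painlevé-3′, Painlevé-5 and Painlevé-6 systems with arbitrary matrix coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify Hamiltonian $n\times n$ matrix systems of types $\mathrm P_3'$, $\mathrm P_5$ and $\mathrm P_6$, $n\ge3$, without movable branch points. The principal part is taken from the ansatz of Bobrova and Sokolov, while the coefficients of all lower terms are arbitrary holomorphic tensors. Up to gauge transformations there is exactly one family of each type, and it carries a single non-abelian constant.

## 1. Introduction

Okamoto [15] represented each Painlevé equation by a system
$$u'=\frac{\partial H}{\partial v},\qquad v'=-\frac{\partial H}{\partial u}\tag{1}$$
with a polynomial Hamiltonian. Here the prime means $d/ds$. The variable $s$ is related to the usual variable $z$ by $ds=dz/(z(z-1))$ for $\mathrm P_6$ and by $ds=dz/z$ for $\mathrm P_5$ and $\mathrm P_3'$. Kawakami [13] constructed versions of (1) in which $u,v$ are matrices and $H$ is a trace.

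Bobrova and Sokolov [8] classified such Hamiltonians with scalar coefficients, requiring that the powers of the Okamoto Hamiltonian lift to commuting traces. They also replaced one parameter of $\mathrm P_3'$ and $\mathrm P_5$ by an arbitrary matrix $h$, and found Lax pairs for one value of a further parameter $\beta$. Their paper does not decide whether other values of $\beta$ are admissible, whether other coefficients can be non-abelian, or what happens for $\mathrm P_6$.

Systems of types $\mathrm P_1$, $\mathrm P_2$, $\mathrm P_4$ with matrix coefficients were classified by the Painlevé–Kovalevskaya test in [2, 3, 7]. For the other three types this test was found too laborious in [9]. That paper treats non-Hamiltonian systems with scalar coefficients by another criterion and does not establish their Painlevé property. Non-abelian $\mathrm P_3$ equations also occur in [1]. A non-commutative independent variable was introduced for $\mathrm P_2$ in [16] and for $\mathrm P_4$ in [6]; for the other types it is kept central in [5].

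Here we give a classification with matrix coefficients for $\mathrm P_3'$, $\mathrm P_5$ and $\mathrm P_6$. The variable $s$ ranges over a disc $D$, and our only integrability requirement is the absence of movable branch points.

**Assumption 1 (property P).** Every solution that can be continued analytically along a closed path in $D$ returns to its initial value.

Section 2 collects consequences of this assumption. In Section 3 we state the classification theorem and show that each system has at most one non-scalar coefficient, up to gauge. In Section 4 we find its dependence on $s$ and the admissible values of $\beta$. In particular, the values of $\beta$ used in [8] are the only possible ones. Appendices A and B show, by means of a Lax pair and two degenerations, that all the listed systems do have property P.

## 2. Hamiltonian ODEs without movable branch points

Let $u,v\in\mathrm{Mat}_n(\mathbb C)$ and $I=[u,v]$. Partial derivatives are defined by $dH=\operatorname{tr}(H_u\,du+H_v\,dv)$. Terms of $H$ that do not depend on $u,v$ are dropped, and $e_{ij}$ are the matrix units.

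A *gauge transformation* $(u,v)\mapsto(GuG^{-1},GvG^{-1})$, with $G(s)$ holomorphic and invertible, conjugates the coefficients and adds $\operatorname{tr}(G'G^{-1}I)$ to $H$. It preserves property P.

A term $\frac\beta2\operatorname{tr}I^2$ in $H$ adds $\beta[I,u]$ and $\beta[I,v]$ to the right-hand sides of (1). If $H$ is conjugation invariant, then $I$ is constant. This term is then removed by conjugation with $\exp(-I\int\beta\,ds)$ and does not affect property P.

The next two lemmas are forms of Painlevé's $\alpha$-method and of Poincaré's first-order perturbation argument.

**Lemma 1.** *Property P passes to invariant submanifolds and to locally uniform limits of systems. It suffices to check it for a dense set of initial data. It implies that variational equations have trivial monodromy.*

*Proof.* Continuation along a fixed path is defined on an open set of initial data. It depends holomorphically on these data and continuously on the system. ∎

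We make (1) autonomous by adding a momentum $E$ conjugate to $s$. The new Hamiltonian is $H+E$ and the new time is $\tau$. Since $H+E$ is conserved, property P persists.

By a *scaling* we mean a substitution with a parameter $\delta\to0$ that multiplies the symplectic form by a constant, accompanied by the appropriate rescaling of $\tau$. By Lemma 1, the leading term of $H+E$ then has property P. In all such limits $s$ is frozen and $E$ is given by a quadrature.

**Lemma 2.** *If $H_0+\delta F+O(\delta^2)$ has property P for small $\delta\ne0$, then $\oint F\,d\tau$, computed on solutions of $H_0$, is a locally constant function of all initial data, including $s$.*

*Proof.* The return map is the identity for every $\delta$. Its derivative at $\delta=0$ is the Hamiltonian vector field of $\oint F\,d\tau$. ∎

**Lemma 3.** *Let $H=g(p,p)+\langle b,p\rangle+V$ have property P, where the quadratic form $g$, the vector field $b$ and the function $V$ depend on $(q,s)$. Consider a connected piece of a hypersurface $\Delta(q,s)=0$ on which $d_q\Delta\ne0$ and $g(d_q\Delta,\cdot)=0$. Write $g(d_q\Delta,d_q\Delta)=\Gamma\Delta$, and suppose that $\Gamma\neq0$ on this piece. Then $(\Delta_s+\langle b,d_q\Delta\rangle)/\Gamma$ is constant on it.*

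*Proof.* Put $B=\Delta_s+\langle b,d_q\Delta\rangle$. Take $x=\Delta$ as a coordinate, with momentum $p$, and let $y$ denote the other coordinates, including $s$. The scaling $x\to\delta x$, $p\to p/\delta$ gives the Hamiltonian $\Gamma(y)xp^2+B(y)p$.

It has solutions with $y$ constant, $p=1/(\Gamma\tau)$ and $\Gamma xp=-B+O(\tau)$. On them the derivative $-\Gamma_yxp^2-B_yp$ of the momentum $p_y$ has residue $-\partial_y(B/\Gamma)$. This residue must vanish. ∎

Below, $\ell$ denotes a row vector and $y$ a column vector.

**Lemma 4.** *Let $b$ be an affine map of $\mathrm{Mat}_n$ such that $\ell\,b(u)\,y=0$ whenever $\ell u=0$ and $uy=0$. Then $b(u)=b_Lu+ub_R$ for some matrices $b_L,b_R$.*

*Proof.* We have $b(0)=0$, and $b$ is tangent to the hypersurface $\det u=0$. By Dieudonné's theorem [10], an invertible linear map preserving this hypersurface has the form $u\mapsto G_1uG_2$ or $u\mapsto G_1u^TG_2$. Apply this to the flow of $b$. ∎

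## 3. Hamiltonian Painlevé systems with matrix coefficients

Put $A(u)=u(u-1)$. We consider the following ansatz:
$$H_6=\operatorname{tr}\Big(vA(u)v(u-t)+\big(\tfrac\beta2-\alpha u\big)I^2+b(u)v+cu\Big),\tag{2}$$
$$H_5=\operatorname{tr}\Big(vA(u)v(u-1)+\big(\tfrac\beta2-\alpha u\big)I^2+b(u)v+cu\Big),\tag{3}$$
$$H_3'=\operatorname{tr}\Big(uvu(v+1)+\tfrac\beta2I^2+b(v)u+hv\Big).\tag{4}$$
Here $\alpha,\beta$ are scalars and $t,c,h$ are matrices. The map $b:\mathrm{Mat}_n\to\mathrm{Mat}_n$ is an **arbitrary polynomial map**, of degree at most two in (2), (3) and at most one in (4). Thus matrix coefficients may stand in any positions in the lower terms, and products of traces are allowed.

All these data are arbitrary holomorphic functions of $s\in D$. In (2) the matrix $t$ takes the place of $z$, so we assume that its spectrum is not constant and that $\det A(t)\not\equiv0$.

The ansatz of [8] is the case of scalar coefficients, with $t=z$ in (2) and with the coefficient $\kappa_2\neq0$ of $u^2v$ scaled to $1$ in (4). If $\tilde\beta,\tilde\gamma$ denote the parameters used there, then $\beta$ equals $-\tilde\beta-(1+\tilde\gamma)z$ in (2), $-1-\tilde\beta$ in (3) and $-\tilde\beta$ in (4).

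**Theorem 1.** *Let $n\ge3$. A system with Hamiltonian (2), (3) or (4) has property P if and only if a gauge transformation brings it, respectively, to the form*
$$H_6=\operatorname{tr}\Big(vA(u)v(u-t)+\tfrac\beta2I^2-\kappa_1A(u)v+\kappa_2t(u-1)v-\kappa_3u+\kappa_4(1-t)uv\Big),\quad t'=\varepsilon A(t),\tag{5}$$
$$H_5=\operatorname{tr}\Big(vA(u)v(u-1)+\tfrac\beta2I^2-\kappa_1A(u)v+\kappa_2(u-1)v-\kappa_3u+huv\Big),\quad h'=\varepsilon h,\tag{6}$$
$$H_3'=\operatorname{tr}\Big(uvu(v+1)+\tfrac\beta2I^2+\kappa_1uv+\kappa_3u+hv\Big),\quad h'=\varepsilon h,\tag{7}$$
*where $\kappa_i,\varepsilon$ are complex constants, and $\beta\equiv0$ unless $t$ (respectively $h$) is scalar for all $s$.*

If $\varepsilon\ne0$, rescaling $v$ and $s$ makes $\varepsilon=1$. Then $h=zh_0$ in (6), (7), and $t=z\,(z+(1-z)h_0)^{-1}$ in (5). The matrix $h_0$ is the only non-abelian constant.

**Corollary 1.** *Let $n\geq 3$. The $\mathrm P_3'$ system (with $\kappa_2\ne0$) and the $\mathrm P_5$ system of [8] with a non-scalar constant have property P exactly for $\tilde\beta=0$ and $\tilde\beta=-1$, respectively. A system (2) with $t=z$ and property P has scalar coefficients, up to gauge.*

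Necessity in Theorem 1 follows from Propositions 1–5, in which property P and $n\ge3$ are assumed. Sufficiency is proved in the appendices, independently of these propositions.

**Proposition 1.** *In (2) and (3) we have $\alpha=0$ and $c=-\kappa_3$, and the quadratic part of $b$ is $-\kappa_1u^2$, where $\kappa_1,\kappa_3$ are scalar constants.*

*Proof.* Let $b_2(u)$ be the quadratic part of $b$, with polarization $b_2(\cdot,\cdot)$. The scaling $u\to u/\delta$, $v\to\delta v$ gives
$$H_\infty=\operatorname{tr}\big(u^2vuv-\alpha uI^2+b_2(u)v+cu\big).$$

Consider matrices $u$ with a simple eigenvalue $w$ that exceeds all others in modulus. Let $P$ be its spectral projector and put
$$Q=1-P,\qquad U=QuQ,\qquad V=QvQ,\qquad m=w\operatorname{tr}(Pv).$$
Then $PIP=0$, $QIQ=[U,V]$, and
$$PvQ=PIQ\,(w-U)^{-1},\qquad QvP=-(w-U)^{-1}QIP,$$
$$\operatorname{tr}(v\,du)=m\,\frac{dw}{w}+\operatorname{tr}(V\,dU)+\operatorname{tr}\big(I\,[dP,P]\big).$$
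So $(\log w,m)$ is a canonical pair. The other positions are $(P,U)$, and their momenta are $V$ and the off-diagonal blocks of $I$.

As $w\to\infty$, we have $v=V+(mP+[P,I])/w+O(w^{-2})$. The products $uv$, $vu$ are bounded, and $uvu=wmP+O(1)$. Hence
$$H_\infty=w^2\varphi+w\big(m^2+\kappa m+K_1-\alpha N+\operatorname{tr}(cP)\big)+O(1),\tag{8}$$
where the remainder has degree at most two in the momenta, and
$$\varphi=\operatorname{tr}(b_2(P)V),\qquad \kappa=\operatorname{tr}(Pb_2(P)),\qquad N=\operatorname{tr}(PI^2),$$
$$K_1=\operatorname{tr}\big(b_2(P)[P,I]\big)+2\operatorname{tr}\big(b_2(P,U)V\big).$$

We shall twice meet a Hamiltonian $w(m^2+\kappa m+K)$, with $\kappa$ constant and $K$ independent of $w,m$. On its zero level $m$ and $K$ are constant, and $w=-1/(\theta\tau)$ with $\theta=2m+\kappa=\sqrt{\kappa^2-4K}$. The other variables follow the flow of $K$ with time $\int w\,d\tau$. A circuit around $\tau=0$ therefore gives:

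$(*)$ The flow of $K$ for time $-2\pi i/\theta$ fixes every point where $\theta\neq0$ and this flow is defined.

*Step 1: $\alpha=0$.* Scale all momenta by $1/\delta$, which removes $b_2$ and $c$. Then scale $w$ by $1/\delta$. The result is $w(m^2-\alpha N)$.

The flow of $N$ fixes $I$ and conjugates $P,U,V$ with generator $PI+IP$. In particular $P'=[I,P]$, and the flow is complete. Take $P=e_{11}$ and $I=e_{12}+e_{21}+\lambda(e_{22}-e_{33})$. This is possible because $QIQ$ is a commutator, and it gives $N=1$. If $\alpha\ne0$, then $(*)$ says that $\exp(\pi i\sqrt\alpha\,I)$ commutes with $P$. This is false for generic $\lambda$.

*Step 2: $\varphi=0$.* Scaling $w$ and all momenta together by $1/\delta$ turns (8) into $wm^2+w^2\varphi$. The function $\varphi$ is conserved. Its flow is complete, being the cotangent lift of $P'=0$, $U'=Qb_2(P)Q$.

If $\varphi\ne0$, then on the zero level $m^2=-w\varphi$ and $m'=-m^4/\varphi$. So $m^3=\varphi/(3\tau)$, which branches. Hence $Qb_2(P)Q=0$.

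*Step 3: $\kappa$ is constant.* Scaling $w$ alone now gives $w(m^2+\kappa m+K)$ with $K=K_1+\operatorname{tr}(cP)$. Scale the momenta and apply Lemma 2 with $H_0=wm^2$ and $F=w(\kappa m+K_1)$. On the solution $w=\tau^{-2}$, $m=-\tau$ we get $\oint F\,d\tau=-2\pi i\kappa$. Thus $\kappa$ depends neither on $P$ nor on $s$, and $(*)$ applies.

*Step 4: $K$ is constant.* The function $K_1$ is linear in the momenta, so it defines a vector field on the positions $(P,U)$. Suppose that this field is nonzero at some point. Choose momenta there with $K_1$ large. Then $2\pi i/\theta$ is small and nonzero, and the flow moves the point, contrary to $(*)$. So $K_1=0$.

The flow of $K=\operatorname{tr}(cP)$ now shifts the momenta, including $E$, by a multiple of $dK$. By $(*)$, $dK=0$ wherever $\kappa^2\ne4K$. Hence $K$ is constant, and $c$ is a scalar constant.

*Step 5: $b_2(u)=\kappa u^2$.* Put $B(u)=b_2(u)-\kappa u^2$. Steps 2–4 give $B(P)=0$ and $QB(P,U)Q=0$. So $B$ vanishes on all matrices of rank one, and differentiation gives $B(P,Z)=0$ when $QZQ=0$. Therefore $QB(P,Z)Q=0$ for every $Z$.

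Fix $\ell,y$. The space $W=\{Z:\ell Z=0,\ Zy=0\}$ is spanned by projectors of rank one. Consequently $\ell B(u)y$ is invariant under translations of $u$ by $W$. If $\ell uy\ne0$, then $u$ is congruent modulo $W$ to the rank one matrix $(uy)(\ell u)/(\ell uy)$. Hence $\ell B(u)y=0$, and $B=0$. ∎

**Proposition 2.** *After a gauge transformation, the Hamiltonians (2)–(4) are given by the expressions in (5)–(7), with no conditions yet on $t(s)$, $h(s)$ and $\beta(s)$.*

*Proof.* Consider (2), with $t=1$ in the case of (3). Let $\Delta=\det(u-e)$, where $e\in\{0,1\}$. Its gradient $\operatorname{adj}(u-e)$ commutes with $u$, and its product with $A(u)$ is divisible by $\Delta$. So Lemma 3 applies. At a smooth point of $\Delta=0$ the gradient is $y\ell$, where $\ell(u-e)=0$ and $(u-e)y=0$. We find $\Gamma=\ell ty$ for $e=0$ and $\Gamma=\ell(1-t)y$ for $e=1$.

For $e=0$, Lemma 3 gives $\ell b(u)y=-\kappa_2\,\ell ty$ with $\kappa_2$ constant. By continuity this holds whenever $\ell u=0$ and $uy=0$. Proposition 1 and Lemma 4 yield
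$$b(u)=-\kappa_1u^2-\kappa_2t+b_Lu+ub_R.$$
Since $\operatorname{tr}(ub_Rv)=\operatorname{tr}(b_Ruv)-\operatorname{tr}(b_RI)$, a gauge transformation makes $b_R=0$. With $h=b(1)$ we obtain
$$b(u)=-\kappa_1A(u)+\kappa_2t(u-1)+hu,$$
which is (6) when $t=1$. For (2), Lemma 3 with $e=1$ gives $h=\kappa_4(1-t)$.

In (4) we regard $v$ as the position and $-u$ as the momentum. Lemma 3 applies in the same way to $\det v$ and $\det(v+1)$, with $\Gamma=\ell y$ and $\Gamma=-\ell y$. The first hypersurface gives $b(v)=\kappa_3+b_Lv+vb_R$, and we gauge $b_L$ away. The second shows that $b_R$ is a scalar constant $\kappa_1$. ∎

## 4. Systems with non-abelian constants

### 4.1. Systems of types $\mathrm P_5$ and $\mathrm P_3'$

Put $p=v$, and let $x=u-1$ in (6) and $x=u$ in (7). The scaling $x\to\delta x$, $p\to p/\delta^2$, $E\to E/\delta$ gives $H_0+\delta F+O(\delta^2)$, where
$$H_0=\operatorname{tr}\big(xpxp+hp+\tfrac\beta2I^2\big),\qquad F=E+\kappa\operatorname{tr}(xp)+\chi\operatorname{tr}(x^2pxp+hxp).\tag{9}$$
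Here $\kappa$ is a constant, $\chi=1$ for $\mathrm P_5$, and $\chi=0$ for $\mathrm P_3'$.

**Proposition 3.** *If $h(s)$ is not scalar, then $\beta(s)=0$.*

*Proof.* Conjugations and the substitution $(x,p)\to(\mu x,p/\mu)$ replace $h$ in $H_0$ by any nonzero multiple of any conjugate matrix. The matrix $e_{12}$ is a limit of these. By Lemma 1, the $3\times3$ system
$$x'=2xpx+h+\beta[I,x],\qquad p'=-2pxp+\beta[I,p],\qquad h=e_{12},$$
has property P. Suppose that $\beta\neq0$.

For $\beta\ne-1$ this system has the solution
$$x=-\tau e_{12}+\tau^{-\beta/(1+\beta)}e_{23},\qquad p=-\frac{e_{21}}{(1+\beta)\tau^2}.$$
Thus either $\beta=-1$ or $1/(1+\beta)$ is an integer other than $1$. In both cases $\beta$ is real and $\beta\le-\frac12$.

We exclude these values by a second solution. The rank of $p$ is preserved, so take $p=y\ell$ and put
$$Y=xy,\qquad L=\ell x,\qquad r=\ell y,\qquad \sigma=\ell Y=Ly,\qquad N=LY.$$
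The equations of motion give
$$\begin{aligned}y'&=-(1+\beta)\sigma y+\beta rY,& Y'&=(1+\beta)\sigma Y-\beta Ny+hy,\\ \ell'&=-(1+\beta)\sigma\ell+\beta rL,& L'&=(1+\beta)\sigma L-\beta N\ell+\ell h.\end{aligned}\tag{10}$$
Put also $\eta=\ell hy$, $\zeta=Lhy+\ell hY$ and $\nu=LhY$. Since $h^2=0$, we obtain a closed system, which is a complex form of the heavy top:
$$r'=-2\sigma r,\qquad \sigma'=\eta,\qquad N'=2\sigma N+\zeta,$$
$$\eta'=-2(1+\beta)\sigma\eta+\beta r\zeta,\qquad \zeta'=2\beta(r\nu-N\eta),\qquad \nu'=2(1+\beta)\sigma\nu-\beta N\zeta.$$
With $R=(9\beta+3)/(4\beta)\neq0$, it has the solution
$$r=\frac R{\tau^3},\quad \sigma=\frac3{2\tau},\quad N=\tau,\quad \eta=-\frac3{2\tau^2},\quad \zeta=-2,\quad \nu=-\frac{3\tau^2}{2R}.$$

Its values at $\tau=1$ are realized by matrices as follows. Factor $\eta+\zeta\lambda+\nu\lambda^2=(\ell_1+\lambda L_1)(y_2+\lambda Y_2)$. Take $y_1=Y_1=0$, and take $(y_3,Y_3)$ linearly independent of $(y_2,Y_2)$. The four linear equations $\ell y=r$, $\ell Y=Ly=\sigma$, $LY=N$ then determine $\ell_2,\ell_3,L_2,L_3$. Because $\ell Y=Ly$, there is a matrix $x$ with $xy=Y$ and $\ell x=L$.

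The resulting solution continues around $\tau=0$. Indeed, (10) is now a linear system, and so is $x'=2YL+h+\beta[Y\ell-yL,x]$.

The pairs $(y_2,Y_2)$ and $(y_3,Y_3)$ are independent solutions of the same homogeneous linear system. Substituting $y_i=\tau^k$ into it gives $(k+1)^2=(1+3\beta)/4$. Hence $p_{31}/p_{21}=y_3/y_2$ is a nonconstant Möbius function of $\tau^{\sqrt{1+3\beta}}$. Since $1+3\beta<0$, it branches. ∎

**Proposition 4.** *In (6) and (7), $h'=\varepsilon h$ with a scalar constant $\varepsilon$.*

*Proof.* If $h$ is always scalar, we can remove $\beta$ as in Section 2. Otherwise $\beta\equiv0$ by Proposition 3. So let $\beta=0$ and $h\not\equiv0$. For any constant $\ell,y$ with $\eta=\ell hy\ne0$, the Hamiltonian $H_0$ has the solution
$$x=\tau\Big(h-\frac{2\,hy\,\ell h}{\eta}\Big),\qquad p=-\frac{y\ell}{\eta\tau^2},\qquad E=-\frac{\ell h'y}{\eta\tau}.$$
On it $\operatorname{tr}(xp)=1/\tau$ and $\operatorname{tr}(hxp)=-\operatorname{tr}(x^2pxp)=\ell h^2y/(\eta\tau)$. Therefore
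$$\oint F\,d\tau=2\pi i\Big(\kappa-\frac{\ell h'y}{\ell hy}\Big).$$
By Lemma 2 this does not depend on $\ell$, $y$ or $s$. ∎

### 4.2. Systems of type $\mathrm P_6$

**Proposition 5.** *In (5), either $\beta\equiv0$ or $t$ is always scalar. In both cases $t'=\varepsilon A(t)$ with a scalar constant $\varepsilon$.*

*Proof.* Suppose the first assertion fails. Pass to a smaller disc on which $\beta\neq0$, $\det A(t)\neq0$ and $t$ is not scalar. Scaling all momenta gives $g+\delta F+O(\delta^2)$, where
$$g=\operatorname{tr}\big(vA(u)v(u-t)+\tfrac\beta2I^2\big),\qquad F=E+\operatorname{tr}(b(u)v).$$
The flow of $g$ satisfies
$$u'=(u-t)vA(u)+A(u)v(u-t)+\beta[I,u],\qquad I'=-[t,vA(u)v].\tag{11}$$
For an eigenvalue $t_1$ of $t$, put $A_1=A(t_1)$. The scalar version of this flow has a solution with $u_1$ even in $\tau$, $v_1$ odd, and
$$u_1=t_1+O(\tau^2),\qquad v_1=\frac1{A_1\tau}+O(\tau).$$

*The matrix $t$ is diagonalizable.* Otherwise a limit of its conjugates has the direct summand $t_1+e_{12}$ of size $2\times2$. Restrict $u,v$ to this block and take them upper triangular. Let the diagonal entries be $(u_1,v_1)$ and $(u_2,0)$, where $u_2\ne t_1$ is constant.

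First put $\beta=0$. The corner entries satisfy linear equations, so the solution continues around $\tau=0$. It is single-valued by Proposition 6 below. By (11), $I_{12}'=A(u_1)v_1^2$, so $I_{12}$ has residue $-1/A_1$.

The matrix $G=\exp(\beta\int I\,d\tau)$ commutes with $t$ and $I$. Conjugation by $G$ therefore turns this solution into a solution for the given $\beta$. After a circuit, $G$ is multiplied by $1-2\pi i\beta e_{12}/A_1$, which does not commute with $u$. This contradicts property P.

*A relation between the eigenvalues.* Shrink the disc so that $t$ is holomorphically diagonalizable. Let $t_1$ be a nonconstant eigenvalue and $t_2\neq t_1$ another one. In the corresponding block, linearize at $u=\operatorname{diag}(u_1,t_2)$, $v=\operatorname{diag}(v_1,0)$. Since $I_{12}=(u_1-t_2)v_{12}-v_1u_{12}$, equations (11) give
$$\tau\frac{d}{d\tau}\begin{pmatrix}u_{12}\\ \tau I_{12}\end{pmatrix}=\left[\begin{pmatrix}1&-\beta(t_1-t_2)\\-1/A_1&0\end{pmatrix}+O(\tau)\right]\begin{pmatrix}u_{12}\\ \tau I_{12}\end{pmatrix}.$$
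The exponents $k$ must be integers, and they satisfy $k(k-1)=\beta(t_1-t_2)/A_1\neq0$. So this quantity is a positive integer. The same holds with the indices exchanged. Consequently $A(t_1)/A(t_2)$ is a negative constant.

*The contradiction.* Apply Lemma 2 to the diagonal solution in which $(u_1,v_1)$ moves and the other entries of $v$ vanish. On it $E'=t_1'A(u_1)v_1^2$. Moreover
$$b(t)=(\kappa_2-\kappa_1-\kappa_4)A(t),\tag{12}$$
so $F$ has residue $\kappa_2-\kappa_1-\kappa_4-t_1'/A_1$. Thus $t_i'=\varepsilon_iA(t_i)$ for $i=1,2$, with constants $\varepsilon_i$ and $\varepsilon_1\ne0$.

Logarithmic differentiation of $A(t_1)/A(t_2)$ gives $\varepsilon_1(2t_1-1)=\varepsilon_2(2t_2-1)$. So the nonconstant functions $2t_i-1$ are proportional. Since $4A(t_i)=(2t_i-1)^2-1$, a constant ratio $A(t_1)/A(t_2)$ must then equal $1$. This is a contradiction.

Finally, if $\beta\equiv0$ or $t$ is scalar, Lemma 3 applies to $\Delta=\det(u-t)$, with $\Gamma=\ell A(t)y$. It shows that $b(t)-t'$ is a constant multiple of $A(t)$. The second assertion follows from (12). ∎

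**Remark 1.** Theorem 1 does not cover $n=2$, or matrix coefficients in the principal part other than $t$. It concerns single-valuedness; meromorphy of all solutions is not claimed.

## Appendices

### A. Isomonodromic Lax pair for the $\mathrm P_6$ systems

By Section 2, it suffices to prove sufficiency in Theorem 1 for $\beta=0$. We obtain (5) by Hamiltonian reduction from a known isomonodromic system. Reductions of this kind are due to Harnad [11] for the scalar $\mathrm P_6$ equation and to Boalch [4] in general.

**Proposition 6.** *For $\beta=0$, any $n$, any constants $\kappa_i,\varepsilon$ and any holomorphic solution of $t'=\varepsilon A(t)$, system (5) has property P.*

*Proof.* By rescaling and Lemma 1, we may take $\varepsilon=-1$ and generic $\kappa_i$. Consider the system
$$M'=[M^2,T],\qquad T'=T-T^2\tag{13}$$
for $3n\times3n$ matrices. It has the Lax representation $\mathbf A_s-\mathbf B_\lambda=[\mathbf B,\mathbf A]$ with
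$$\mathbf A=T+\lambda^{-1}M,\qquad \mathbf B=\lambda T'+M-TM-MT.$$

Suppose that $T$ is diagonal with distinct entries and that the eigenvalues of $M$ are distinct modulo $\mathbb Z$. The diagonal of $M$ is constant. After a holomorphic diagonal gauge transformation, (13) is the restriction to the curve $T(s)$ of the Jimbo–Miwa–Ueno equation [12]
$$dM=\big[\operatorname{ad}_T^{-1}[dT,M],\,M\big].$$
By Miwa's theorem [14], its solutions are meromorphic on the universal covering of $\{T_i\ne T_j\}$. By Lemma 1, the equation for $M$ in (13) therefore has property P for all $M$ and all holomorphic $T(s)$.

Now let $T=\operatorname{diag}(0,1,t)$. Take $2n\times n$ matrices $\xi_j$ and $n\times2n$ matrices $\eta_j$, $0\le j\le3$, with Liouville form $\sum\operatorname{tr}(\eta_j\,d\xi_j)$. Put $\xi=(\xi_0,\xi_1,\xi_2)$, let $\eta$ be the corresponding block column, and set $M=\eta\xi$. The Hamiltonian $\mathcal H=\operatorname{tr}(TM^2)$ generates (13).

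It is invariant under $\xi_j\mapsto G\xi_jg_j^{-1}$, $\eta_j\mapsto g_j\eta_jG^{-1}$, where $G\in GL_{2n}$, $g_0,g_1,g_3\in GL_n$ and $g_2=1$. Reduce at the scalar level
$$\sum_{j=0}^3\xi_j\eta_j=\rho,\qquad \eta_j\xi_j=\sigma_j\quad(j=0,1,3).$$
On an open set the action is free, and each orbit contains exactly one point with
$$\xi_0=\binom01,\qquad \xi_1=\binom11,\qquad \xi_2=\binom u1,\qquad \xi_3=\binom10.$$
With $k=\rho-\sigma_3$ and $l=\rho+k-\sigma_0-\sigma_1$, the constraints give
$$\eta_0=(uv-v-k,\ \sigma_0),\qquad \eta_1=(k-uv,\ \sigma_1-k+uv),$$
$$\eta_2=(v,\ l-uv),\qquad \eta_3=(\sigma_3,\ k-\sigma_1-uv-lu+u^2v).$$
The Liouville form restricts to $\operatorname{tr}(v\,du)$.

Put $S=\xi\eta=\rho-\xi_3\eta_3$. Then $\mathcal H=\operatorname{tr}(\eta_1S\xi_1)+\operatorname{tr}(t\,\eta_2S\xi_2)$, which restricts to
$$\operatorname{tr}\Big((uv-k)(\rho-\sigma_1-uv-lu+u^2v)+t\big((k+l)vu-\rho uv-(k-\sigma_1)v-vA(u)v\big)\Big).$$
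This is $H_6-\kappa_1\operatorname{tr}(tI)$, with
$$\kappa_1=k+l,\qquad \kappa_2=k-\sigma_1,\qquad \kappa_3=-kl,\qquad \kappa_4=\rho-\sigma_1-l.$$
Generic values of $\kappa_i$ are attained with $\rho k\sigma_3\ne0$. The extra term is removed by the gauge transformation $\exp(\kappa_1\int t\,ds)$, which commutes with $t$.

A solution $(u,v)$ continued along a closed path lifts to a solution of the unreduced system, since lifting only requires solving a linear equation in the group. Along this path $M$ returns to its initial value.

The matrix $S$ has eigenvalues $\rho$ and $k$, so it is invertible. Hence $M$ has rank $2n$, and its factorization $\eta\xi$ is unique up to $G$. The matrix $\rho-S$, which has rank $n$, then determines $\xi_3,\eta_3$ up to $g_3$. The initial and final points thus lie on one orbit, and $(u,v)$ returns to its initial value. ∎

### B. Degenerations

The following limits $\delta\to0$, with $\beta=0$, are variants of those in [8].

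- $\mathrm P_6\to\mathrm P_5$. Put $t=1-\delta h$ and $\kappa_4=1/\delta$ in (5). Then $h'=\varepsilon h(1-\delta h)$, and the limit is (6).

- $\mathrm P_5\to\mathrm P_3'$. In (6), put
$$u=1+\delta\tilde u,\quad v=\tilde v/\delta,\quad h=\delta\tilde h,\quad \kappa_1=-1/\delta,\quad \kappa_2=\tilde\kappa_1-1/\delta,\quad \kappa_3=-\tilde\kappa_3/\delta.$$
The limit is (7).

By Proposition 6 and Lemma 1, systems (6) and (7) have property P. This completes the proof of Theorem 1.
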